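\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\title{Minimal generators of the ideal of binary forms with a root of given multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.} We determine, for all $n$ and $p$, the minimal generators of the homogeneous ideal of binary forms of degree $n$ with a root of multiplicity at least $p$. They are labelled by explicit particle configurations and written as linear combinations of Jack polynomials with $\alpha=-p$.

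As a corollary we find exactly which degrees occur. They form an interval which starts at $2\lfloor (n-1)/(p-1)\rfloor$ and does not go beyond $6(n-1)/(2p-1)$. The last bound is attained whenever $2p-1$ divides $n-1$.}

\section{Introduction}

The question of which equations express that a polynomial of degree $n$ has a root of multiplicity at least $p$ goes back to Sylvester and to Cayley's memoir of 1857 \cite{Cayley}. Such binary forms make up the coincident root locus of the partition $(p,1^{n-p})$, which is an osculating variety of the rational normal curve. Let $I$ be its homogeneous ideal. For $p=2$ it is generated by the discriminant, and for $p=n$ by quadrics.

As a vector space, $I$ is well understood. Its Hilbert function was studied by Weyman \cite{W2}, its character was found by Feigin and Stoyanovsky \cite{FS}, and Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} gave a basis of Jack polynomials.

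Much less is known about its generators. Weyman \cite{W1,W2} proved that they have degree at most $4$ when $p>n/2$, and raised the problem of their degrees in general. Kasatani, Miwa, Sergeev and Veselov \cite[Section 7]{KMSV} returned to this problem. They identified the generator of least weight and reported computer calculations for $p=3$, $n\le8$. Lee and Sturmfels \cite{LS} tabulated the generators for $n\le7$. For $p=n-1$ all syzygies are known \cite{AFPRW}. Recently Raicu, Sam, Weyman and Yang \cite{RSWY} found the generators for partitions with equal parts, and noted that the general question remains largely open.

In this paper we find the minimal generators of $I$ for all $n$ and $p$. The idea is to transform an element of $I$ into a polynomial function of two auxiliary binary forms. Multiples of equations of lower degree become sums of functions which vanish to order $p-1$ when the two forms share a given root. The dual of the space of generators then lies in a space of $\widehat{\mathfrak{sl}}_2$ coinvariants of level $p-1$, where it can be computed. This transformation was suggested by the description of quasiholes of the Read--Rezayi states by conformal blocks \cite{RR}. The main external inputs are a vanishing theorem of Teleman \cite{T1,T2} and a resolution due to Bowman, Norton and Simental \cite{BNS}.

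The paper is organized as follows. In Section 2 we introduce restricted configurations and state the main theorem. Sections 3 and 4 contain the combinatorics, Section 5 the homological argument, and Section 6 the proof of the main theorem.

In the last section we deduce the degrees. Let $p\geq3$ and write $D=6s+r$ with $s\ge0$, $2\le r\le7$. Then $I$ has a minimal generator of degree $D$ if and only if
\[
D\ge 2\Bigl\lfloor\frac{n-1}{p-1}\Bigr\rfloor
\qquad\text{and}\qquad n\ge(2p-1)s+n_r,
\]
where
\begin{equation}\label{NR}
(n_2,\dots,n_7)=\Bigl(p,\ \frac{4p}3,\ \frac{3p}2,\ 2p,\ 2p,\ \frac{8p-2}3\Bigr).
\end{equation}

\section{Restricted configurations and the generators}

We work over $\C$ and assume $n\ge p\ge3$. Put
\[
k=p-1,\qquad \kappa=p-2.
\]
Let $S=\bigoplus S_D$ be the polynomial ring in the coefficients of a binary form of degree $n$. Passing to the roots, we identify $S_D$ with the space of symmetric polynomials $\Phi(x_1,\dots,x_n)$ of degree at most $D$ in each variable. The total degree in the roots is called the {\it weight}.

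The subspace $I_D$ consists of those $\Phi$ which vanish for $x_1=\dots=x_p$. The space $S_1$ is spanned by the products $\prod_i(x_i-w)$, $w\ne0$. We have to describe $I_D/S_1I_{D-1}$. By \cite{FJMM}, the Jack polynomials $P_\lambda$ with $\alpha=-p$ and
\begin{equation}\label{JACK}
\lambda_i-\lambda_{i+k}\ge2\quad(1\le i\le n-k),\qquad\lambda_1\le D
\end{equation}
are well defined and form a basis of $I_D$.

A {\it configuration} is a finitely supported sequence $m=(m_t)_{t\in\Z}$ of non-negative integers. We think of $m_t$ as the number of particles at position $t$. Its {\it type} is the pair $(\sum_jm_{2j},\sum_jm_{2j+1})$. Put
\[
|m|=\sum_t\lfloor t/2\rfloor m_t,\qquad
v_t=\max(0,\ m_t+m_{t+1}+m_{t+2}+m_{t+3}-\kappa).
\]
Define the {\it heights} $h_t$ by
\begin{equation}\label{H}
h_{t-1}+h_t=k-m_t,\qquad h_{2j}=0,\quad h_{2j+1}=k\quad(j\ll0).
\end{equation}
Thus $h_t$ equals $\sum_{s\le t}(-1)^{s+1}m_s$ for even $t$, and $k$ minus this sum for odd $t$.

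\begin{defn}\normalfont
A configuration is {\it admissible} if $m_t+m_{t+1}+m_{t+2}\le\kappa$ for all $t$. It is {\it restricted} if it is admissible and, for all $t$,
\begin{equation}\label{RES}
h_t+v_{t-2}+v_t\ge0.
\end{equation}
\end{defn}

For a given degree $D$ put
\[
a=\lfloor D/2\rfloor+1,\quad b=\lceil D/2\rceil+1,\quad N_0=ka-n,\quad N_1=kb-n.
\]
We denote by $\mathcal R_D$ the set of restricted configurations of type $(N_0,N_1)$ supported in $[0,D+3]$.

Introduce variables $y_t,u_t$ $(t\in\Z)$ and the pairing $\langle u^m,y^{m'}\rangle=\delta_{m,m'}\prod m_t!$. Let $t_1\le t_2\le\cdots$ be the positions of the particles of an admissible $m$. Split this list into $\kappa$ subsequences according to the residue of the index modulo $\kappa$. Define $F_m$ to be the product, over these subsequences $\tau_1<\dots<\tau_l$, of the determinants
\[
\det\bigl(y_{\tau_i+2(j-i)}\bigr)_{1\le i,j\le l}.
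\]
Finally, let $\beta(z)=\sum_{j=0}^bu_{2j}z^j$ and $\gamma(z)=\sum_{j=0}^au_{2j+1}z^j$. For $\Phi\in I_D$ put
\begin{equation}\label{NAT}
\Phi^\natural=\Res(\beta,\gamma)^k\sum_{\beta(x_1)=\dots=\beta(x_n)=0}\ \frac{\Phi(x_1,\dots,x_n)}{\prod_i\beta'(x_i)\gamma(x_i)},
\end{equation}
where $\Res$ is the resultant. We will see that this is a polynomial in $u_0,\dots,u_{D+3}$.

Our main result is the following.

\begin{thm}\label{MAIN}
$(i)$ The polynomials
\[
G_m=\sum_\lambda\langle P_\lambda^\natural,F_m\rangle\,P_\lambda\ \in I_D\qquad(D\ge0,\ m\in\mathcal R_D),
\]
where $\lambda$ runs over the partitions $(\ref{JACK})$, form a minimal system of generators of $I$. The weight of $G_m$ is $kab-n-|m|$.

$(ii)$ An element $\Phi\in I_D$ belongs to $S_1I_{D-1}$ if and only if $\Phi^\natural$ belongs to the ideal generated by the coefficients of $\beta^i\gamma^{k-i}$, $0\le i\le k$.
\end{thm}

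In particular, the number of minimal generators of degree $D$ is $\sharp\mathcal R_D$. Their weights determine $I_D/S_1I_{D-1}$ as a representation of $SL_2$, so the theorem also gives the degrees and orders of the generating covariants.

\section{Symmetric tensors vanishing on a diagonal}

In this section $d$ is $1$ or $2$. Let $\epsilon_0,\dots,\epsilon_{d-1}$ be the standard basis of $\C^d$, and put $y_{dj+i}=\epsilon_iz^j$. A polynomial of degree $N$ in the $y_t$ is then a symmetric tensor, that is, an $\mathfrak S_N$-invariant Laurent polynomial $F(w_1,\dots,w_N)$ with values in $(\C^d)^{\otimes N}$. Multiplication of polynomials becomes the symmetrized tensor product. We say that $F$ is supported in an interval if it involves only the $y_t$ with $t$ in that interval.

Put $\varphi_i(w)=\sum_ju_{dj+i}w^j$. As in \cite{FS}, we have
\begin{equation}\label{DUAL}
F|_{w_1=\dots=w_r=w}=0\iff F\perp(\varphi_0(w),\dots,\varphi_{d-1}(w))^r.
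\end{equation}
Both conditions are empty when $N<r$.

Let $m,m'$ have the same number of particles in each residue class modulo $d$. We write $m\le m'$ if $\sum\psi(t)m_t\le\sum\psi(t)m'_t$ for all convex functions $\psi$. This is the dominance order. It is compatible with addition, and $m$ is supported in every interval which supports $m'$. In particular, only finitely many configurations lie below a given one.

Let $Z(d,s)$ be the space of those $F$ which vanish whenever $s+1$ variables coincide. Call $m$ {\it $(s,d+1)$-admissible} if any $d+1$ consecutive entries have sum at most $s$. For such $m$ split the list of positions into $s$ subsequences as above. Let $F_m$ be the product of the determinants
\begin{equation}\label{DET}
\det\bigl(y_{\tau_i+d(j-i)}\bigr)_{1\le i,j\le l}.
\end{equation}
For $(d,s)=(2,\kappa)$ this is the notation of Section 2.

The next lemma is essentially known. See \cite{FS,Pr,FJMMT} for the admissible monomials and \cite{Conca,CGT} for the products when $d=1$. We include a proof because we need triangularity in the dominance order.

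\begin{lem}\label{BASIS}
$(i)$ We have $F_m\in Z(d,s)$ and $F_m=y^m+\text{lower terms}$.

$(ii)$ Every maximal monomial of an element of $Z(d,s)$ is $(s,d+1)$-admissible.

Hence the $F_m$ supported in an interval form a basis of the part of $Z(d,s)$ supported there.
\end{lem}

\begin{proof}
(i) We have $\tau_{i+1}-\tau_i\ge d+1$, so the numbers $\sigma_i=\tau_i-d(i-1)$ increase strictly. The entries of (\ref{DET}) are $y_{\sigma_i+d(j-1)}$, and removing an inversion from a permutation raises the corresponding term. Thus the diagonal term dominates all the others.

As a function, (\ref{DET}) is a multiple of $\prod_{i<j}(w_i-w_j)\cdot y_{\sigma_1}\wedge\dots\wedge y_{\sigma_l}$. It vanishes when two variables coincide. So a product of $s$ such determinants vanishes when $s+1$ variables coincide.

(ii) Suppose $m=m'+m''$, where $m'$ has $s+1$ particles, all in $[t,t+d]$. The monomial $u^{m'}$ occurs in the coefficient $\Theta$ of some power of $w$ in a product of $s+1$ factors $\varphi_i(w)$.

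Every monomial of $\Theta$ dominates $u^{m'}$. Indeed, all these monomials have the same sum of positions, so we may subtract from a convex $\psi$ the affine function which agrees with it at $t$ and $t+d$. After that, each particle of $m'$ sits at a minimum of $\psi$ on its residue class.

For $F\in Z(d,s)$ we have $\langle\Theta u^{m''},F\rangle=0$ by (\ref{DUAL}). Therefore $y^m$ is not a maximal monomial of $F$.
\end{proof}

For $d=1$ and $s=k$ the lemma shows that $I_D$ is spanned by products of $k$ Hankel minors, whose sizes are non-negative and add up to $n$. Its dimension is the number of $(k,2)$-admissible configurations of $n$ particles in $[0,D]$. Each minor has size at most $a$, so $I_D=0$ if $N_0<0$. In Sections 4--6 we therefore assume $N_0\ge0$.

\section{Straightening and counting}

From now on $d=2$. Put $N=N_0+N_1$ and $\mu=N_1-N_0$, so that $\mu=0$ for even $D$ and $\mu=k$ for odd $D$. Let $W$ be the space of polynomials of degree $N$ in the $y_t$, and let $Q\subset W$ be the subspace of those which vanish when $k$ variables coincide. Thus $Q=W\cap Z(2,\kappa)$.

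Let $\g=\mathfrak{sl}_2$, and let $V_r$ be its irreducible module of dimension $r+1$. The loop algebra $\g[z^{\pm1}]$ acts on $W$ and preserves $Q$. Its Chevalley generators are
\[
e_i=\sum_{t\equiv i\ (2)}y_{t+1}\frac{\partial}{\partial y_t},\qquad
f_i=\sum_{t\equiv i\ (2)}y_t\frac{\partial}{\partial y_{t+1}}\qquad(i=0,1).
\]
The eigenvalue of $[e_0,f_0]$ on $y^m$ is $\omega(m)=\sum(-1)^{t+1}m_t$. We denote its eigenspaces in a module $M$ by $M_\omega$. For $M=W$ or $Q$ define
\begin{equation}\label{K}
K(M)=(f_0M+f_1^{k+1}M)_\mu=(e_0^{\mu+1}M+e_1^{k-\mu+1}M)_\mu.
\end{equation}
The two expressions agree term by term, as one sees by decomposing $M$ into finite-dimensional irreducible modules for the pair $e_i,f_i$.

We begin with a form of the classical straightening rule for brackets. In $T=\bigotimes_jV_{r_j}$, where $V_r=\mathrm{Sym}^r\C^2$, let $[c]$ be the monomial whose $j$-th factor contains the lowest weight vector of $\C^2$ exactly $c_j$ times. Let $f$ be the lowering operator. For an integer $\Lambda\ge0$, call $c$ a {\it ballot} if
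\begin{equation}\label{BAL}
\Lambda+\sum_{i<j}(r_i-2c_i)-c_j\ge0\quad\text{for all }j.
\end{equation}
A {\it move} replaces $(c_i,c_j)$ by $(c_i-1,c_j+1)$ for some $i<j$.

\begin{lem}\label{BALLOT}
Modulo $f^{\Lambda+1}T$, every $[c]$ is a linear combination of vectors $[c']$, where $c'$ is a ballot obtained from $c$ by moves.
\end{lem}

\begin{proof}
Realize $T^*$ as a space of polynomials in variables $A_j,B_j$, with $\prod A_j^{r_j-c_j}B_j^{c_j}$ dual to $[c]$ up to a scalar. The transpose of $f$ is the derivation $B_j\mapsto A_j$.

If $c$ is a ballot, all but at most $\Lambda$ letters $B_j$ of this monomial can be matched with distinct letters $A_i$, $i<j$. Replace each matched pair by $A_iB_j-B_iA_j$. The resulting polynomial is killed by $f^{\Lambda+1}$, and each of its other monomials leads to $c$ by moves. So these polynomials form a triangular system.

By the Clebsch--Gordan rule, the number of ballots is the number of irreducible summands of $V_\Lambda\otimes T$. This is the sum of $\min(r,\Lambda)+1$ over the summands $V_r$ of $T$, which equals $\dim T/f^{\Lambda+1}T$. Hence our polynomials form a basis of the dual of this quotient. Inverting the triangular matrix gives the claim.
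\end{proof}

Fix $i\in\{0,1\}$ and divide $\Z$ into the {\it doublets} $\{t,t+1\}$ with $t\equiv i\pmod2$. Fix the number of particles in each doublet. This fixes $v_t$ for $t\equiv i$. Admissibility is equivalent to the inequalities $m_t\ge v_t$, $m_{t+1}\ge v_{t-2}$ for these $t$. So the admissible configurations with the given doublet sums are parametrized by
\begin{equation}\label{PAR}
c_t=m_t-v_t,\qquad 0\le c_t\le r_t:=m_t+m_{t+1}-v_{t-2}-v_t .
\end{equation}
Put $\Lambda_0=0$, $\Lambda_1=k$. A telescoping sum gives
\begin{equation}\label{TEL}
h_t+v_{t-2}+v_t=\Lambda_i+\sum_{s<t,\ s\equiv i}(r_s-2c_s)-c_t\qquad(t\equiv i).
\end{equation}
Thus the conditions (\ref{RES}) with $t\equiv i$ say that $c$ is a ballot for $\Lambda=\Lambda_i$.

\begin{prop}\label{SPAN}
Let $J$ be an interval.

$(i)$ An element of $Q_\mu$ supported in $J$ is congruent modulo $K(Q)$ to a combination of the $F_m$ with $m$ restricted and supported in $J$.

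$(ii)$ An element of $W_\mu$ supported in $J$ is congruent modulo $K(W)$ to a combination of the $y^m$ with $m$ supported in $J$ and all $h_t\ge0$.
\end{prop}

\begin{proof}
(i) By Lemma \ref{BASIS} and induction on the dominance order, it suffices to find in $K(Q)$ an element $y^m+\text{lower terms}$ for every admissible $m$ of type $(N_0,N_1)$ which is not restricted. Suppose that (\ref{RES}) fails at a position of parity $i$, and use the corresponding doublets.

Number the particles of $m$ from left to right. Particles $j$ and $j+\kappa$ are at distance at least $3$. If they lie in adjacent doublets, then their positions are $t$ and $t+3$ with $t\equiv i$, and we call them {\it bound}. There are exactly $v_t$ such pairs for each $t\equiv i$. So the doublet $\{t,t+1\}$ contains $r_t$ other particles, which we call {\it free}. (Compare the valence bonds of \cite{AKLT}.)

Let each free particle independently take either position of its doublet. In each of the $\kappa$ subsequences the gaps remain at least $3$. The product of the determinants (\ref{DET}) therefore lies in $Q$, and its leading monomial records the new positions.

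We obtain a linear map $\bigotimes_t(\C^2)^{\otimes r_t}\to Q$. It commutes with $e_i$ and $f_i$. Indeed, in the notation of the proof of Lemma \ref{BASIS}, a free particle contributes a row with $\sigma$ ranging over a doublet. A bound pair contributes both rows $\sigma,\sigma+1$ of a doublet, and their exterior product is invariant.

Restrict this map to $T=\bigotimes_t V_{r_t}$. It sends $[c]$ to a nonzero multiple of $y^{m(c)}+\text{lower terms}$, where $m(c)$ is given by (\ref{PAR}). A move strictly lowers $m(c)$. Hence Lemma \ref{BALLOT} and (\ref{TEL}) give the required element in $f_i^{\Lambda_i+1}Q$.

(ii) The monomials with given doublet sums span the module $\bigotimes_t V_{m_t+m_{t+1}}$. Apply Lemma \ref{BALLOT} to it with $c_t=m_t$. The left side of (\ref{BAL}) is now $h_t$.
\end{proof}

Next we count restricted configurations. Put
\[
\Delta(\omega)=\frac{(\omega+1)^2-(\mu+1)^2}{4(k+2)}.
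\]
Let $\varepsilon(\omega)=\pm1$ if $\omega+1\equiv\pm(\mu+1)\pmod{2(k+2)}$, and $\varepsilon(\omega)=0$ otherwise.

\begin{prop}\label{COUNT}
With both sums taken over configurations of $N$ particles supported in $[0,\infty)$, we have
\[
\sum_{m\ \mathrm{admissible}}\varepsilon(\omega(m))\,q^{|m|+\Delta(\omega(m))}
=\sum_{m\ \mathrm{restricted},\ \omega(m)=\mu}q^{|m|}.
\]
\end{prop}

\begin{proof}
For $t\gg0$ the height $h_t$ is $\omega(m)$ if $t$ is even and $k-\omega(m)$ if $t$ is odd. So a restricted $m$ has $0\le\omega(m)\le k$, and it contributes to the left side only when $\omega(m)=\mu$. We cancel the other terms by an involution.

Let $t\ge0$ be the first position at which (\ref{RES}) fails, and let $i$ be its parity. Write the right side of (\ref{TEL}) as $\Lambda-c_t$. Then $0\le\Lambda<c_t\le r_t$. Keep the doublet sums, and replace
\[
c_t\ \text{ by }\ r_t+\Lambda+1-c_t,\qquad c_s\ \text{ by }\ r_s-c_s\quad(s>t,\ s\equiv i).
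\]
The new configuration $m'$ is admissible, agrees with $m$ to the left of $t$, and violates (\ref{RES}) at $t$.

We check that $m'$ has no earlier violation. The conditions at $s<t$ with $s\equiv i$ have not changed, and neither have those at $s\le t-5$. Since $h_t<0$ and $m_{t-2}+m_t<k$, the heights
\[
h_{t-1}=k-m_t-h_t,\qquad h_{t-3}=k-m_t+m_{t-1}-m_{t-2}-h_t
\]
of $m$ are positive. They are also the heights of $m'$ at these positions, so (\ref{RES}) holds there. Thus $m\mapsto m'$ is an involution.

It replaces the final height $h$ of parity $i$ by $-2-h$. Write $\omega,\omega'$ for $\omega(m),\omega(m')$. If $i=0$, then $\omega'+1=-(\omega+1)$ and $|m'|=|m|$. If $i=1$, then $\omega'+1=2(k+2)-(\omega+1)$ and $|m'|=|m|+(\omega-\omega')/2$. In both cases $\varepsilon$ changes sign and $|m|+\Delta(\omega)$ is preserved.
\end{proof}

\section{Exactness of coinvariants}

Let $W^+$ and $Q^+$ be the parts of $W$ and $Q$ supported in $[0,\infty)$. Write $\C[w]=\C[w_1,\dots,w_N]$. Let $\mathfrak a_N\subset\C[w]$ be the ideal of the arrangement of points with $k$ equal coordinates; it is the unit ideal if $N<k$. Then
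\[
W^+=(V_1^{\otimes N}\otimes\C[w])^{\mathfrak S_N},\qquad
Q^+=(V_1^{\otimes N}\otimes\mathfrak a_N)^{\mathfrak S_N}.
\]
These are finitely generated modules over $A=\C[w]^{\mathfrak S_N}$, graded by $|m|$, with a commuting action of $\g[z]$. Inverting $w_1\cdots w_N$ gives back $W$ and $Q$.

Let $L$ be the integrable irreducible $\widehat{\mathfrak{sl}}_2$-module of level $k$ attached to the point $z=\infty$, with component $V_\mu$ in degree zero. As a $\g[z]$-module it is generated by a vector of weight $-\mu$, subject to being killed by $f_0$, $e_0^{\mu+1}$ and $e_1^{k-\mu+1}$. For a $\g[z]$-module $M$ on which $\g$ acts locally finitely, put
\[
H_j(M)=H_j(\g[z],\g;L\otimes M).
\]
The presentation of $L$ gives $H_0(M)=M_\mu/(e_0^{\mu+1}M+e_1^{k-\mu+1}M)_\mu$. In particular $H_0(W)=W_\mu/K(W)$ and $H_0(Q)=Q_\mu/K(Q)$.

We use three known results.

\medskip\noindent
(A) (Garland--Lepowsky \cite{GL}.) Let $\mu=\mu_0<\mu_1<\cdots$ be the non-negative integers with $\varepsilon(\mu_j)\ne0$, so that $\varepsilon(\mu_j)=(-1)^j$. Then $L$ has a resolution whose $j$-th term is $U(\g[z])\otimes_{U(\g)}V_{\mu_j}$, generated in degree $\Delta(\mu_j)$. Hence $H_*(M)$ is the homology of a complex $C(M)$ with $C_j(M)=(V_{\mu_j}\otimes M)^\g$.

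\medskip\noindent
(B) (Teleman \cite{T1}, see also \cite{T2}.) For evaluation modules at distinct points $z_i$,
\[
H_j\bigl(V_{r_1}(z_1)\otimes\dots\otimes V_{r_s}(z_s)\bigr)=0
\quad\text{unless}\quad j=\sum_i\Bigl\lfloor\frac{r_i}{k+2}\Bigr\rfloor .
\]
This is the $\mathfrak{sl}_2$ case of his Borel--Weil--Bott theorem, written dually for homology. The $i$-th summand counts the affine walls between $r_i+1$ and the alcove $(0,k+2)$. All homology vanishes if some $r_i+1$ lies on a wall.

\medskip\noindent
(C) (Bowman--Norton--Simental \cite[Section 9]{BNS}.) The ideal $\mathfrak a_\nu$ has projective dimension at most $(k-2)\lfloor\nu/k\rfloor$ over the polynomial ring in $\nu$ variables.

\medskip
Let $X\subset\operatorname{Spec}A$ be the reduced image of the arrangement. It is irreducible of codimension $k-1$, or empty if $N<k$.

\begin{prop}\label{DEPTH}
$(i)$ For $M=W^+$ or $Q^+$ we have $H_j(M)=0$ for $j>0$, and the $A$-module $H_0(M)$ is torsion-free.

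$(ii)$ The map $H_0(Q^+)\to H_0(W^+)$ is injective. Its cokernel $H_0(W^+/Q^+)$ is a torsion-free $\C[X]$-module.
\end{prop}

\begin{proof}
Let $x$ be a closed point of $\operatorname{Spec}A$, consisting of distinct points $z_i$ with multiplicities $\nu_i$. Near a point over $x$, the ideal $\mathfrak a_N$ is the tensor product of the ideals $\mathfrak a_{\nu_i}$ in disjoint sets of variables. Since $\C[w]$ is free over $A$, it follows from (C) that
\[
\operatorname{Tor}^A_l(M,\C_x)=0\quad\text{for }l>\sum_i(k-2)\lfloor\nu_i/k\rfloor .
\]
Each of these Tor modules is a direct summand of $V_1^{\otimes N}\otimes Y$, where $Y$ is a $\C[w]$-module of finite length supported over $x$. Its composition factors over $\g[z]$ are therefore of the form $\bigotimes V_{r_i}(z_i)$ with $r_i\le\nu_i$.

The functors $C_j$ are exact and $A$-linear. So there is a spectral sequence from $H_j(\operatorname{Tor}_l^A(M,\C_x))$ to the homology of $C(M)\otimes_A^{\mathbf L}\C_x$. By (B), this homology vanishes above degree
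\[
\rho=\sum_i\Bigl((k-2)\Bigl\lfloor\frac{\nu_i}k\Bigr\rfloor+\Bigl\lfloor\frac{\nu_i}{k+2}\Bigr\rfloor\Bigr).
\]
Hence $C(M)_x$ is quasi-isomorphic to a complex of finite free $A_x$-modules in degrees $0,\dots,\rho$.

Now let $\mathfrak p$ be a prime of $A$, and take for $x$ a general closed point of its zero set. The same conclusion holds for $C(M)_{\mathfrak p}$, and $\hgt\mathfrak p\ge\sum(\nu_i-1)$. Thus
\begin{equation}\label{GAP}
\hgt\mathfrak p-\rho\ge\sum_i\delta(\nu_i),\qquad
\delta(\nu)=\nu-1-(k-2)\Bigl\lfloor\frac\nu k\Bigr\rfloor-\Bigl\lfloor\frac\nu{k+2}\Bigr\rfloor .
\end{equation}
We claim that
\begin{equation}\label{DELTA}
\delta(1)=0,\qquad\delta(2)=\delta(k)=1,\qquad\delta(\nu)\ge2\ \text{ otherwise.}
\end{equation}
For $\nu<k$ we have $\delta(\nu)=\nu-1$. Let $\nu=jk+r$ with $j\ge1$ and $0\le r<k$. Then $\delta(\nu)=2j+r-1-\lfloor\nu/(k+2)\rfloor$. The last floor is at most $j$, and it is at most $j-1$ if $r\le1$. This proves (\ref{DELTA}).

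Suppose that some $H_j(M)$ with $j>0$ is nonzero. Choose $\mathfrak p$ minimal in the union of the supports of these modules. Over the regular local ring $A_{\mathfrak p}$ we get a free complex of length at most $\hgt\mathfrak p$, whose higher homology has finite length. By the acyclicity lemma \cite{PS} this homology is zero, a contradiction.

The Auslander--Buchsbaum formula now gives
\[
\operatorname{depth}H_0(M)_{\mathfrak p}\ge\hgt\mathfrak p-\rho .
\]
The right side is positive for every $\mathfrak p\ne0$. This follows from (\ref{GAP}) if some $\nu_i>1$, and otherwise $\rho=0$. So $H_0(M)$ is torsion-free, which proves (i).

The map in (ii) is an isomorphism outside $X$, and hence is injective. Its cokernel is killed by the ideal of $X$. Let $\mathfrak p$ be an associated prime of the cokernel. Since $H_0(W^+)_{\mathfrak p}$ has positive depth, $H_0(Q^+)_{\mathfrak p}$ has depth one. Thus $\hgt\mathfrak p-\rho\le1$, while some $\nu_i\ge k$. By (\ref{GAP}) and (\ref{DELTA}), the multiplicities are $(k,1,\dots,1)$ and $\hgt\mathfrak p=k-1$. So $\mathfrak p$ is the generic point of $X$.
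\end{proof}

\begin{cor}\label{KEY}
$(i)$ The $F_m$ with $m$ restricted of type $(N_0,N_1)$ are linearly independent modulo $K(W)$.

$(ii)$ Let $F\in W^+_\mu$. Suppose that, for each $w\ne0$, the element $F$ is congruent modulo $K(W)$ to an element which vanishes at $w_1=\dots=w_k=w$. Then $F\in Q^+_\mu+K(W)$.
\end{cor}

\begin{proof}
(i) By Proposition \ref{DEPTH}, $H_0(Q^+)$ embeds in $H_0(W)$. By Proposition \ref{SPAN} it is spanned by the $F_m$ with $m$ restricted and supported in $[0,\infty)$. On the other hand, (A) and the vanishing of the higher homology give its graded dimension:
\[
\ch H_0(Q^+)=\sum_j(-1)^jq^{\Delta(\mu_j)}\bigl(\ch Q^+_{\mu_j}-\ch Q^+_{-\mu_j-2}\bigr)
=\sum_{\omega}\varepsilon(\omega)q^{\Delta(\omega)}\ch Q^+_\omega .
\]
By Lemma \ref{BASIS} and Proposition \ref{COUNT}, this is the generating function of the spanning set. So that set is independent. Multiplication by $w_1\cdots w_N$ shifts all positions by $2$, and preserves $K(W)$ and the conditions (\ref{RES}). This removes the condition on the support.

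(ii) We may assume $N\ge k$. The arrangement is \'etale over a general point $x\in X$. So an element of $W$ which vanishes at the points over $x$ has zero image in the fibre of $W^+/Q^+$ at $x$. By the hypothesis, the class of $F$ in $H_0(W^+/Q^+)$ then vanishes in the fibre at a general point of $X$. It is zero by Proposition \ref{DEPTH}(ii).
\end{proof}

\section{Construction of the generators}

Let $U_D$ be the space of polynomials in $z$ of degree at most $D$. We regard $\Phi\in S_D=\mathrm{Sym}^nU_D$ as the polynomial function $\Phi(\xi)=\xi^{\otimes n}(\Phi)$ on $U_D^*$. Then (\ref{NAT}) reads
\[
\Phi^\natural=\Res(\beta,\gamma)^k\,\Phi(\xi_{\beta,\gamma}),\qquad
\xi_{\beta,\gamma}=\sum_{\beta(x)=0}\frac{\ev_x}{\beta'(x)\gamma(x)},
\]
where $\ev_x$ is evaluation at $x$. Let $W_D$ be the part of $W_\mu$ supported in $[0,D+3]$. It is dual to the space of polynomials of bidegree $(N_0,N_1)$ in the coefficients of $\beta$ and $\gamma$.

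\begin{prop}\label{TRANS}
$(i)$ The map $\Phi\mapsto\Phi^\natural$ is an isomorphism of $I_D$ onto the annihilator of $K(W)\cap W_D$ in $W_D^*$.

$(ii)$ An element $\Phi\in I_D$ lies in $\prod_i(x_i-w)\cdot I_{D-1}$ if and only if $\Phi^\natural\in(\beta(w),\gamma(w))^k$.

$(iii)$ If $\Phi$ has weight $g$, then all monomials $u^m$ of $\Phi^\natural$ have $|m|=kab-n-g$.
\end{prop}

\begin{proof}
We first recall a classical identity between Hankel and Sylvester minors. Write $\xi=\xi_{\beta,\gamma}$. For $0\le l\le a$ and $g_1,\dots,g_l\in U_{D+1-l}$,
\begin{multline}\label{SYL}
\Res(\beta,\gamma)\,\det\bigl(\xi(z^{j-1}g_i)\bigr)_{1\le i,j\le l}\\
=\pm\det\bigl(g_1,\dots,g_l,\ \gamma,\dots,z^{b-l-1}\gamma,\ \beta,\dots,z^{a-l-1}\beta\bigr).
\end{multline}
The columns on the right consist of the coefficients of $1,z,\dots,z^{D+1-l}$.

To prove this, write $g_i=\gamma q_i+\beta\tilde q_i$ with $\deg q_i<b$ and $\deg\tilde q_i<a$. Let $E$ be the determinant of the coefficients of $z^{b-1},\dots,z^{b-l}$ in the $q_i$. The number $\xi(z^{j-1}g_i)$ is the coefficient of $z^{-j}$ in the expansion of $q_i/\beta$ at infinity. So the Hankel determinant equals $u_{2b}^{-l}E$.

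Now enlarge the matrix on the right of (\ref{SYL}) by the columns $z^{a-l}\beta,\dots,z^{a-1}\beta$ and by the rows up to $z^{D+1}$. This multiplies its determinant by $\pm u_{2b}^l$. Expanding the columns in the basis $z^j\gamma$ $(j<b)$, $z^j\beta$ $(j<a)$ of $U_{D+1}$ shows that the new determinant is $\pm\Res(\beta,\gamma)E$. This proves (\ref{SYL}).

(i) The space $I_D$ is spanned by products of $k$ Hankel minors. So $\Phi^\natural$ is a combination of products of $k$ determinants (\ref{SYL}), and it is a polynomial of bidegree $(N_0,N_1)$.

The functionals $\xi_{\beta,\gamma}$ include the general linear combinations of $b$ evaluations, because $a\ge b-1$. These are dense in $U_D^*$ by Sylvester's theorem, since $2b\ge D+1$. Hence the map is injective.

The right side of (\ref{SYL}) makes sense for arbitrary Laurent polynomials $\beta,\gamma$. Since $a\le b\le a+1$, it is invariant under $\beta\mapsto\beta+\tau\gamma$, and it has degree at most one in $\tau$ after the substitution $\gamma\mapsto\gamma+\tau z^{-1}\beta$. These substitutions are $\exp(\tau f_0)$ and $\exp(\tau f_1)$. Therefore a product of $k$ such determinants annihilates $f_0W+f_1^{k+1}W$.

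It remains to compare dimensions. By Proposition \ref{SPAN}(ii), the quotient $W_D/(K(W)\cap W_D)$ is spanned by the $y^m\in W_D$ with all $h_t\ge0$. For such $m$ we have $h_{-1}=h_{D+3}=k$, and so $h_0=h_{D+2}=0$. By (\ref{H}), the sequence $(h_1,\dots,h_{D+1})$ determines $m$, is $(k,2)$-admissible, and has sum $(k(D+2)-N)/2=n$. Thus the quotient has dimension at most $\dim I_D$.

(ii) An element of $\prod(x_i-w)\cdot I_{D-1}$ is a combination of products of $k$ Hankel determinants in which all $g_i$ vanish at $w$. If $\beta(w)=\gamma(w)=0$, then all columns on the right of (\ref{SYL}) vanish at $w$, and so are dependent. Hence each of the $k$ factors lies in the ideal $(\beta(w),\gamma(w))$.

Conversely, let $\Phi^\natural\in(\beta(w),\gamma(w))^k$. Take a monic $\beta$ with distinct roots $w,z_2,\dots,z_b$. Take $\gamma$ of degree less than $b$, with $\gamma(w)=\eta$ and fixed nonzero values at $z_2,\dots,z_b$. The resultant is a nonzero multiple of $\eta$, and
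\[
\xi_{\beta,\gamma}=\xi_0+\frac{\ev_w}{\beta'(w)\eta},
\]
where $\xi_0$ does not depend on $\eta$. Since $\Phi^\natural=O(\eta^k)$ as $\eta\to0$, the polynomial $\Phi(\xi_0+\tau\,\ev_w)$ is constant in $\tau$.

Here $\xi_0$ is a general combination of $b-1$ evaluations, and $2(b-1)\ge D$. So the restrictions of the $\xi_0$ to $(z-w)U_{D-1}$ are dense in the dual of this space. It follows that the derivative of $\Phi$ in the direction $\ev_w$ vanishes identically, that is, $\Phi(w,x_2,\dots,x_n)=0$. Thus $\Phi$ is divisible by $\prod(x_i-w)$, and the quotient lies in $I_{D-1}$.

(iii) Replacing $\beta(z),\gamma(z)$ by $\beta(\tau z),\gamma(\tau z)$ multiplies $u^m$ by $\tau^{|m|}$, the resultant by $\tau^{ab}$, and $\xi(z^j)$ by $\tau^{-j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
By Proposition \ref{TRANS}(i) we identify $I_D^*$ with the image of $W_D$ in $W_\mu/K(W)$. Let $\mathcal N\subset I_D^*$ be the annihilator of $S_1I_{D-1}$. By Proposition \ref{TRANS}(ii) and (\ref{DUAL}), a class belongs to $\mathcal N$ if and only if, for each $w\ne0$, it has a representative in $W_D$ which vanishes at $w_1=\dots=w_k=w$.

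In particular, $\mathcal N$ contains the image of $Q\cap W_D$. This image contains the classes of the $F_m$, $m\in\mathcal R_D$, which are independent by Corollary \ref{KEY}(i). We show that they span $\mathcal N$.

Let $F\in W_D$ represent an element of $\mathcal N$. By Corollary \ref{KEY}(ii), $F$ is congruent modulo $K(W)$ to an element of $Q_\mu$ supported in $[0,\infty)$.

Consider the reflection $y_t\mapsto y_{D+3-t}$. It preserves $W_\mu$, $W_D$ and $Q$, and turns the vanishing condition at $w$ into the one at $w^{-1}$. It exchanges $e_i$ with $f_{i+D}$, where indices are taken modulo $2$. By (\ref{K}) it therefore preserves $K(W)$. Applying Corollary \ref{KEY}(ii) to the reflection of $F$, we see that $F$ is also congruent to an element of $Q_\mu$ supported in $(-\infty,D+3]$.

Proposition \ref{SPAN}(i) now gives two expansions of the class of $F$ in the restricted $F_m$. One is supported in $[0,\infty)$ and the other in $(-\infty,D+3]$. By Corollary \ref{KEY}(i) they coincide, so only $m\in\mathcal R_D$ occur.

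Thus $\mathcal N$ is the image of $Q\cap W_D$. By (\ref{DUAL}) this is statement (ii).

For (i), give the real span of the $P_\lambda$ the scalar product in which they are orthonormal. The functional $\Phi\mapsto\langle\Phi^\natural,F_m\rangle$ is the scalar product with $G_m$. All our spaces are defined over $\mathbb Q$, so the $G_m$ with $m\in\mathcal R_D$ form a basis of a complement of $S_1I_{D-1}$ in $I_D$. Their weights are given by Proposition \ref{TRANS}(iii).
\end{proof}

\section{Some corollaries and discussion}

\begin{thm}\label{DEG}
Let $D=6s+r$ with $s\ge0$ and $2\le r\le7$, and let $n_r$ be given by $(\ref{NR})$. The ideal $I$ has a minimal generator of degree $D$ if and only if
\[
D\ge2\Bigl\lfloor\frac{n-1}{p-1}\Bigr\rfloor\qquad\text{and}\qquad n\ge(2p-1)s+n_r.
\]
\end{thm}

\begin{proof}
The first inequality says that $N_0\ge0$. Since $N_0=k(3s+\lfloor r/2\rfloor+1)-n$, the second says that
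\begin{equation}\label{BOUND}
N_0\le\kappa s+\theta_r,\qquad
(\theta_2,\dots,\theta_7)=\Bigl(\kappa,\ \frac{2\kappa-2}3,\ \frac{3\kappa}2,\ \kappa-1,\ 2\kappa,\ \frac{4\kappa-2}3\Bigr).
\end{equation}

Suppose that $m\in\mathcal R_D$. If $D$ is even, cover $[0,D+3]$ by disjoint triples of consecutive positions. This gives $2N_0\le\kappa\lceil(D+4)/3\rceil$. If $D$ is odd, add the admissibility conditions for the triples centred at $0,2,\dots,D+3$. This gives $N_0+2N_1\le\kappa(a+2)$, that is, $3N_0\le\kappa a-2$. In both cases (\ref{BOUND}) follows.

Conversely, assume $N_0\ge0$ and (\ref{BOUND}). For $0\le c\le\kappa$ put
\[
B(c)=(v,\ c-v,\ c-v,\ v,\ 0,\ 0),\qquad v=\max(0,2c-\kappa),
\]
where the first entry is at position $0$. This block is admissible of type $(c,c)$. Its only heights which can be negative are $h_0=h_2=-v$, and $v_0=v$. So it is restricted. Placing it in front of a restricted configuration gives a restricted configuration.

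After $s$ such blocks, it remains to construct a restricted block of length $r+4$ and type $(c,c+\mu)$ for each integer $0\le c\le\theta_r$. In each case below admissibility is immediate, and we list all the heights which can be negative.

\medskip\noindent
{\it Cases $r=2,6$.} Take one or two blocks $B$. In the second case omit the last two zeros.

\medskip\noindent
{\it Case $r=4$.} If $c\le\kappa$, take $B(c)$ followed by two zeros. If $c=\kappa+i$ with $0<2i\le\kappa$, take
\[
(i,\ \kappa-i,\ 0,\ i,\ i,\ 0,\ \kappa-i,\ i).
\]
Here $h_0=h_6=-i$ and $v_0=v_4=i$.

\medskip\noindent
{\it Case $r=3$.} Write $c=i+i'$ with $0\le i,i'\le\kappa-1-c$, and take
\[
(i,\ c+1,\ 0,\ \kappa-1-c,\ 0,\ c+1,\ i').
\]
Here $h_0=-i$, $h_5=-i'$ and $v_0=i$, $v_3=i'$.

\medskip\noindent
{\it Case $r=5$.} Take
\[
(c,\ \kappa-c,\ 0,\ c,\ 0,\ 0,\ 0,\ c+1,\ 0).
\]
Here $h_0=-c$, $h_2=\kappa-2c$ and $v_0=c$.

\medskip\noindent
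{\it Case $r=7$.} If $c\le\kappa-1$, take the previous block followed by two zeros. If $c=\kappa-1+j$ with $j>0$, write $c=i+i'$ with $0\le i,i'\le\kappa-j$, and take
\[
(i,\ j,\ 0,\ \kappa-j,\ 0,\ j,\ 0,\ \kappa-j,\ 0,\ j,\ i').
\]
Here $h_0=-i$, $h_2=j-i$, $h_7=j-i'$, $h_9=-i'$ and $v_0=i$, $v_7=i'$.

\medskip
The decompositions $c=i+i'$ exist because $c\le\theta_r$. In every case (\ref{RES}) holds, so $\mathcal R_D$ is not empty.
\end{proof}

\begin{cor}
The degrees of the minimal generators of $I$ form an interval. It starts at $2\lfloor(n-1)/(p-1)\rfloor$, and its upper end is at most
\[
\frac{6(n-1)}{2p-1}.
\]
If $n=(2p-1)s+1$, there is exactly one minimal generator of degree $6s$, and it can be chosen to be an invariant.
\end{cor}

\begin{proof}
The threshold $(2p-1)s+n_r$ is a non-decreasing function of $D=6s+r$, and $n_r\ge(2p-1)r/6+1$ for each $r$. This gives the first two statements.

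For $n=(2p-1)s+1$ and $D=6s$, the set $\mathcal R_D$ is not empty by Theorem \ref{DEG}. Its elements have $\kappa(2s+2)$ particles in $[0,6s+3]$. Given a position not divisible by $3$, we can cover this interval by $2s+2$ triples so that the given position is covered twice. Hence such positions are empty, and the only configuration is $(\kappa,0,0,\kappa,0,0,\dots,\kappa)$.
\end{proof}

For $n<2p$, Theorem \ref{DEG} gives back Weyman's bound $4$. For fixed $p\ge3$, the number of different degrees which occur grows linearly with $n$.

As an example, take $p=3$ and $n=8$. Listing the positions of the particles, we find:
\[
\begin{array}{c|l|l}
D&\mathcal R_D&\text{weights}\\ \hline
6&\text{the empty configuration}&24\\
7&(5,9),\ (3,9),\ (3,7),\ (1,9),\ (1,7),\ (1,5)&26,27,28,28,29,30\\
8&(2,5,8,11),\ (1,4,8,11),\ (0,3,8,11),&30,31,32,\\
&(1,4,7,10),\ (0,3,7,10),\ (0,3,6,9)&32,33,34
\end{array}
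\]
These thirteen weights are exactly those in the computer calculation reported in \cite{KMSV}. That calculation concerns monic polynomials, and in general some homogeneous generators become redundant when the leading coefficient is set equal to $1$.

For $p=5$, $n=7$ we obtain three quadrics and four cubics, in agreement with \cite{LS}. For $p=4$, $n=8$, which is not covered by these tables, we obtain six quartics, nine quintics and one sextic.

The argument does not determine the higher syzygies of $I$. For $p=n-1$ they already imply the generic Green conjecture \cite{AFPRW}. The Koszul complex of $I$ can be transferred to coinvariants by Proposition \ref{TRANS}, and it would be interesting to find a description of its homology by configurations.

\begin{thebibliography}{99}

\bibitem{AKLT} I. Affleck, T. Kennedy, E. Lieb, H. Tasaki, {\it Valence bond ground states in isotropic quantum antiferromagnets}, Comm. Math. Phys. {\bf115} (1988).

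\bibitem{AFPRW} M. Aprodu, G. Farkas, \c S. Papadima, C. Raicu, J. Weyman, {\it Koszul modules and Green's conjecture}, Invent. Math. {\bf218} (2019).

\bibitem{BNS} C. Bowman, E. Norton, J. Simental, {\it Characteristic-free bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik algebras}, arXiv:1803.08736.

\bibitem{CGT} A. Cappelli, L. Georgiev, I. Todorov, {\it Parafermion Hall states from coset projections of abelian conformal theories}, Nuclear Phys. B {\bf599} (2001).

\bibitem{Cayley} A. Cayley, {\it A memoir on the conditions for the existence of given systems of equalities among the roots of an equation}, Phil. Trans. Roy. Soc. London {\bf147} (1857).

\bibitem{Conca} A. Conca, {\it Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. {\bf138} (1998).

\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, {\it A differential ideal of symmetric polynomials spanned by Jack polynomials at $\beta=-(r-1)/(k+1)$}, Int. Math. Res. Not. (2002).

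\bibitem{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Y. Takeyama, {\it Fermionic formulas for $(k,3)$-admissible configurations}, arXiv:math/0212347.

\bibitem{FS} B. Feigin, A. Stoyanovsky, {\it Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. {\bf28} (1994).

\bibitem{GL} H. Garland, J. Lepowsky, {\it Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. {\bf34} (1976).

\bibitem{KMSV} M. Kasatani, T. Miwa, A.N. Sergeev, A.P. Veselov, {\it Coincident root loci and Jack and Macdonald polynomials for special values of the parameters}, arXiv preprint, April 2004.

\bibitem{LS} H. Lee, B. Sturmfels, {\it Duality of multiple root loci}, arXiv:1508.00202.

\bibitem{PS} C. Peskine, L. Szpiro, {\it Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES {\bf42} (1973).

\bibitem{Pr} M. Primc, {\it Vertex operator construction of standard modules for $A_n^{(1)}$}, Pacific J. Math. {\bf162} (1994).

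\bibitem{RSWY} C. Raicu, S.V. Sam, J. Weyman, F. Yang, {\it Powers of binary forms and derived Hermite reciprocity}, arXiv:2602.15175.

\bibitem{RR} N. Read, E. Rezayi, {\it Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level}, Phys. Rev. B {\bf59} (1999).

\bibitem{T1} C. Teleman, {\it Lie algebra cohomology and the fusion rules}, Comm. Math. Phys. {\bf173} (1995).

\bibitem{T2} C. Teleman, {\it Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. {\bf134} (1998).

\bibitem{W1} J. Weyman, {\it The equations of strata for binary forms}, J. Algebra {\bf122} (1989).

\bibitem{W2} J. Weyman, {\it On the Hilbert functions of multiplicity ideals} and {\it Gordan ideals in the theory of binary forms}, J. Algebra {\bf161} (1993).

\end{thebibliography}

\end{document}
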